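\documentclass[preprint,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\begin{frontmatter}
\title{Coherence of Hermite Polynomial Chaos Expansions: A Short Proof and the Sharp Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of samples that guarantees recovery of a sparse Polynomial Chaos (PC) expansion by $\ell_1$-minimization is proportional to a parameter called the {\it coherence}. Hampton and Doostan bounded this parameter for Hermite polynomials of total order $p$ in $d$ variables, through an asymptotic analysis of the polynomials in three regions. We replace that analysis by one application of Parseval's identity to the Hermite generating function. The resulting bounds are explicit and hold for all $p$ and $d$. For Gaussian sampling with $d=o(p)$, they give a coherence of at most $\eta_p^p$ with $\eta_p\to e^2$. The original theorem states the limit $e^2/2$. The same identity shows that this value is incorrect and that $e^2$ is optimal. We also recover the original bound for uniform sampling on a ball, with an explicit radius.
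\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}

A basic task in uncertainty quantification is to approximate a model output $u(\bm\Xi)$, which depends on a random input $\bm\Xi\in\mathbb{R}^d$, from few evaluations of the model. A Polynomial Chaos (PC) expansion represents the output as
\[
u(\bm\Xi)\approx\sum_{\|\bm k\|_1\le p}c_{\bm k}\psi_{\bm k}(\bm\Xi),
\]
where the polynomials $\psi_{\bm k}$ are orthonormal for the law of $\bm\Xi$. When most coefficients are negligible, they may be computed from $N$ random evaluations by $\ell_1$-minimization. The value of $N$ that guarantees success is governed by the {\it coherence} $\mu$, which measures the size of the sampled basis functions \cite{CP,RW}.

Hermite polynomials are unbounded, so their coherence is defined after discarding a set that carries little of their mass. The main analytic result of Hampton and Doostan \cite{HD} concerns this case, and has two parts. We use the numbering of the arXiv version. Both parts assume that $N$ is at most polynomial in the size of the basis.
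\begin{itemize}
\item \cite[Theorem 4.1]{HD}: for Gaussian sampling and $d=o(p)$, one has $\mu\le C_p\eta_p^p$, with $C_p\to1$ and $\eta_p\to\exp(2-\log2)=e^2/2$.
\item \cite[Theorem 4.3]{HD}: for uniform sampling on a ball of radius $\sqrt2\sqrt{(2+\epsilon_p)p+1}$, one has $\mu=O((2p)^{d/2}/\Gamma(d/2+1))$, where $\epsilon_p\to0$ if $d=o(p)$.
\end{itemize}
The argument given there combines the Askey--Wainger estimates \cite{AW}, an asymptotic formula in the monotonic region, and an appendix on the monotonicity of an implicitly defined exponent. The first statement reappears in \cite{HD2}, which refers to \cite{HD} for its proof. We know of no other published proof.

\subsection{Contributions of This Work}

Firstly, we give a short proof that uses no asymptotics of Hermite polynomials. The probability density $\psi_{\bm k}^2f$, where $f$ is the Gaussian density, is at most a harmless factor times the density of a Gaussian vector shifted by a distance of at most $2\sqrt p$. This one inequality bounds both the size of $\psi_{\bm k}$ and its mass outside a ball. It applies directly in $d$ dimensions.

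Secondly, we correct the statement. {\it The limit $e^2/2$ in \cite[Theorem 4.1]{HD} is false, so that theorem cannot be proved as printed.} We prove it under the original hypotheses with the limit $e^2$, and we prove that no smaller limit is possible. The conclusion drawn in \cite{HD}, that the coherence grows exponentially in $p$, stands and now has a matching lower bound.

Finally, we prove the bound for the ball with an explicit $\epsilon_p$. The implied constant may depend on $d$, and we show that some such dependence is unavoidable if the ball is to meet the truncation conditions of \cite{HD}.

The identity behind these results is not new. It expresses, in the position variable, a standard fact of quantum optics: a coherent state with uniformly random phase is a Poisson mixture of number states; see \cite{Glauber}. Evaluating it at $\bm\lambda=\bm k$ is the usual saddle-point choice of radius in a coefficient estimate. Our contribution is its use for the coherence. It is also classical that weighted polynomials concentrate on an interval of known length \cite{MS}. Multivariate versions for Hermite functions appear in \cite{BJP,DSV}, but their radii carry dimension-dependent constants and do not yield the rate $e^2$.

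Section~\ref{sec:problem} fixes the setting, and Section~\ref{sec:defs} defines the coherence. Section~\ref{sec:sampling} states the theorems for each sampling method, and Section~\ref{sec:proofs} proves them.

\section{Problem Statement and Solution Approach}
\label{sec:problem}

Let $d,p,N\ge1$, and let $\bm\Xi$ have the density $f(\bm\xi)=(2\pi)^{-d/2}e^{-\|\bm\xi\|^2/2}$, where $\|\cdot\|$ is the Euclidean norm. The orthonormal probabilists' Hermite polynomials $\psi_{\bm j}(\bm\xi)=\prod_i\psi_{j_i}(\xi_i)$, $\bm j\in\mathbb{N}_0^d$, are given by the generating function
\begin{equation}
\label{eq:gen}
F(\bm z,\bm\xi):=\exp\sum_{i=1}^d\Big(z_i\xi_i-\frac{z_i^2}{2}\Big)=\sum_{\bm j}\frac{\bm z^{\bm j}}{\sqrt{\bm j!}}\,\psi_{\bm j}(\bm\xi),\qquad\bm z\in\mathbb{C}^d.
\end{equation}
The basis of total order $p$ consists of the $P=\binom{p+d}{d}$ polynomials with $\|\bm k\|_1\le p$. Note that $\psi_{\bm 0}=1$ and $P>p$.

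Given sample points $\bm\xi^{(1)},\dots,\bm\xi^{(N)}$ and a weight $w$, put $\bm\Psi(i,\bm k)=\psi_{\bm k}(\bm\xi^{(i)})$, $\bm u(i)=u(\bm\xi^{(i)})$ and $\bm W=\operatorname{diag}(w(\bm\xi^{(i)}))$. The coefficients are sought by minimizing $\|\bm c\|_1$ subject to $\bm W\bm\Psi\bm c=\bm W\bm u$.

\medskip
\noindent{\bf Notation:} The index $\bm k$ always satisfies $\|\bm k\|_1\le p$, while $\bm j$ ranges over $\mathbb{N}_0^d$. The closed ball of radius $R$ about the origin is $\mathcal B_R$, and its volume is $V(R,d)=(R\sqrt\pi)^d/\Gamma(d/2+1)$.

\section{Definitions and Background}
\label{sec:defs}

\subsection{Sampling Definitions}

Suppose that the samples are copies of a vector $\bm Y$ whose density $g$ is positive on a set $\mathcal S$ and zero elsewhere. The associated weight is $w=\sqrt{f/g}$. The Gram matrix of the variables $w(\bm Y)\psi_{\bm k}(\bm Y)$ has entries $\int_{\mathcal S}\psi_{\bm k}\psi_{\bm k'}f$. It therefore differs from the identity by a positive semidefinite matrix with trace
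\[
T(\mathcal S):=\sum_{\bm k}\int_{\mathcal S^c}\psi_{\bm k}^2f\,d\bm\xi .
\]

\subsection{Coherence Definition}

Following \cite{CP,HD}, call a measurable set $\mathcal S$ {\it admissible} if
\begin{equation}
\label{eq:adm}
\Prob(\bm\Xi\notin\mathcal S)<\frac1{NP}\qquad\text{and}\qquad T(\mathcal S)\le\frac1{20\sqrt P}.
\end{equation}
The probability here is the term $\bm k=\bm0$ of $T(\mathcal S)$. Hence $T(\mathcal S)<1/(20NP)$ implies both conditions. The coherence of Gaussian sampling is
\begin{equation}
\label{eq:mu}
\mu(\bm\Xi):=\inf_{\mathcal S\text{ admissible}}\ \sup_{\bm k,\ \bm\xi\in\mathcal S}\psi_{\bm k}^2(\bm\xi).
\end{equation}
For a vector $\bm Y$ sampled on $\mathcal S$, we put
\begin{equation}
\label{eq:muY}
\mu(\bm Y):=\sup_{\bm k,\ \bm\xi\in\mathcal S}w^2(\bm\xi)\psi_{\bm k}^2(\bm\xi).
\end{equation}
A further truncation of $\mathcal S$ can only decrease this quantity, so upper bounds on (\ref{eq:muY}) apply to both definitions used in \cite{HD}.

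These parameters matter because the recovery guarantees of \cite{CP} ask for $N\gtrsim\mu s\log P$ samples to identify an $s$-sparse vector. Those guarantees are not used below.

\section{Sampling Methods}
\label{sec:sampling}

We take the three methods in the order of \cite{HD}. Throughout,
\begin{equation}
\label{eq:R}
L:=d+\log(20NP^4),\qquad R_p:=2\sqrt p+2\sqrt L .
\end{equation}

\subsection{Standard Sampling}

In this method the samples are drawn from $f$, and $w=1$.

\begin{thm}
\label{thm:std}
For all $d,p,N\ge1$, we have $T(\mathcal B_{R_p})<1/(20NP)$ and
\begin{equation}
\label{eq:upper}
\mu(\bm\Xi)\le P^2\exp\big(2(\sqrt p+\sqrt L)^2\big).
\end{equation}
If $d=o(p)$ and $N=O(P^m)$ for some fixed $m$, then $L=o(p)$, and $\mu(\bm\Xi)\le C_p\eta_p^p$ with $C_p=1$ and $\eta_p\to e^2$.
\end{thm}

\begin{thm}
\label{thm:sharp}
However $d$ and $N$ depend on $p$, we have $\liminf_{p\to\infty}\mu(\bm\Xi)^{1/p}\ge e^2$.
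\end{thm}

Under the hypotheses of \cite[Theorem 4.1]{HD}, it follows that $\mu(\bm\Xi)^{1/p}\to e^2\approx7.389$.

\subsection{Asymptotic Sampling}

In this method $\bm Y$ is uniform on $\mathcal B_R$, so that $w^2=V(R,d)f$ and $w$ is proportional to $e^{-\|\bm\xi\|^2/4}$. Put
\[
M(R):=\pi^{-d/2}V(R/\sqrt2,d)=\frac{(R^2/2)^{d/2}}{\Gamma(d/2+1)} .
\]

\begin{thm}
\label{thm:ball}
For all $d,p\ge1$ and $R>0$, we have $M(R)\le\mu(\bm Y)\le e^dM(R)$. The radius
\[
R_p=\sqrt2\sqrt{(2+\epsilon_p)p+1},\qquad\epsilon_p:=4\sqrt{L/p}+(2L-1)/p,
\]
gives an admissible ball. If $N=O(P^m)$ and $d=o(p)$, then $\epsilon_p\to0$. In particular, for fixed $d$ this radius gives
\begin{equation}
\label{eq:ballO}
\mu(\bm Y)=O\big((2p)^{d/2}/\Gamma(d/2+1)\big).
\end{equation}
\end{thm}

\noindent{\bf Remark} ({\it Dependence on the dimension}). The proof is self-contained. If one also quotes Indritz's inequality \cite{Indritz}, namely $\psi_n^2(\xi)\le e^{\xi^2/2}$ for all $n\ge 0$ and real $\xi$, then the factor $e^d$ disappears and $\mu(\bm Y)=M(R)$ exactly. For $R=R_p$ this reads
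\[
\mu(\bm Y)=\big(1+\sqrt{L/p}\big)^d\,\frac{(2p)^{d/2}}{\Gamma(d/2+1)},
\]
so (\ref{eq:ballO}) is uniform in $d$ as long as $d^2L=O(p)$. For the choice $\epsilon_p=0$ used in the computations of \cite{HD}, the prefactor is at most $e^{d/(4p)}$, but admissibility is not guaranteed. Section~\ref{subsec:ball} shows that no choice of admissible balls makes (\ref{eq:ballO}) hold for (\ref{eq:muY}) throughout the range $d=o(p)$.

\subsection{Coherence-optimal Sampling}

Let $B=\max_{\bm k}|\psi_{\bm k}|$. For completeness we include \cite[Theorem 4.5]{HD}. We claim no novelty for it or for its proof; see also \cite{ACDM}.

\begin{thm}
\label{thm:opt}
Among densities $g$ that are positive exactly on $\mathcal S$, the one proportional to $fB^2$ minimizes $\mu(\bm Y)$. The minimum is $\int_{\mathcal S}fB^2$.
\end{thm}

The two Legendre bounds of \cite{HD} are immediate from classical one-dimensional inequalities. They are unaffected by our correction, and we do not revisit them.

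\section{Proofs}
\label{sec:proofs}

Besides (\ref{eq:gen}) and orthonormality, we use the elementary Stirling bound
\begin{equation}
\label{eq:stirling}
n!\,e^nn^{-n}\le e\sqrt n\le(n+1)^2,\qquad n\ge1 .
\end{equation}

\subsection{Key Hermite Lemma}

Let $\Theta_1,\dots,\Theta_d$ be uniform on $[0,2\pi)$, independent of each other and of $\bm\Xi$. For $\bm\lambda\in[0,\infty)^d$, define a random shift and a family of Poisson weights by
\[
\bm A_{\bm\lambda}:=\big(2\sqrt{\lambda_i}\cos\Theta_i\big)_{i=1}^d,\qquad
q_{\bm\lambda}(\bm j):=\prod_{i=1}^d\frac{e^{-\lambda_i}\lambda_i^{j_i}}{j_i!},
\]
with $0^0=1$.

\begin{lem}
\label{lem:key}
The density of $\bm\Xi+\bm A_{\bm\lambda}$ is
\begin{equation}
\label{eq:mix}
\E f(\bm\xi-\bm A_{\bm\lambda})=\sum_{\bm j}q_{\bm\lambda}(\bm j)\,\psi_{\bm j}^2(\bm\xi)f(\bm\xi).
\end{equation}
Consequently, for $\|\bm k\|_1\le p$,
\begin{equation}
\label{eq:dom}
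\psi_{\bm k}^2(\bm\xi)f(\bm\xi)\le P^2\,\E f(\bm\xi-\bm A_{\bm k}),\qquad\text{and}\qquad\|\bm A_{\bm k}\|\le2\sqrt p .
\end{equation}
\end{lem}

\begin{proof}
For $\bm z=\bm x+\mathrm i\bm y$ we have $|F|^2=\exp(2\bm x\cdot\bm\xi-\|\bm x\|^2+\|\bm y\|^2)$. Completing the square gives
\begin{equation}
\label{eq:square}
f(\bm\xi-2\bm x)=e^{-\|\bm z\|^2}\,|F(\bm z,\bm\xi)|^2f(\bm\xi).
\end{equation}
Put $z_i=\sqrt{\lambda_i}\,e^{\mathrm i\Theta_i}$ and average over the angles. Parseval's identity applied to (\ref{eq:gen}) gives (\ref{eq:mix}).

Now take $\bm\lambda=\bm k$ and keep only the term $\bm j=\bm k$. By (\ref{eq:stirling}), $1/q_{\bm k}(\bm k)\le\prod_i(k_i+1)^2$. This is at most $P^2$, because $\prod_i(k_i+1)$ counts the multi-indices $\bm j\le\bm k$, all of which belong to the basis. Finally, $\|\bm A_{\bm k}\|^2\le4\|\bm k\|_1\le4p$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:std}}

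Integrate (\ref{eq:dom}) outside $\mathcal B_{R_p}$ and sum over $\bm k$. The triangle inequality, followed by Markov's inequality with $\E e^{\|\bm\Xi\|^2/4}=2^{d/2}$, gives
\[
T(\mathcal B_{R_p})\le P^3\,\Prob\big(\|\bm\Xi\|>2\sqrt L\big)\le P^3\,2^{d/2}e^{-L}<\frac1{20NP}.
\]
So the ball is admissible. Since $f\le f(\bm0)$, the inequality (\ref{eq:dom}) also gives $\psi_{\bm k}^2(\bm\xi)\le P^2e^{\|\bm\xi\|^2/2}$. On the ball this is at most $P^2e^{R_p^2/2}$, which is (\ref{eq:upper}).

If $d=o(p)$, then $\log P\le d\log\big(e(1+p/d)\big)=o(p)$. If also $N=O(P^m)$, then $L=o(p)$, and the $p$th root of the right side of (\ref{eq:upper}) tends to $e^2$. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

Fix $0<a<1$, and put $\bm\lambda=(a^2p,0,\dots,0)$ and $H=\{\bm\xi:\xi_1\ge2a^2\sqrt p\}$. We integrate (\ref{eq:mix}) over $H$.

The vector $\bm\Xi+\bm A_{\bm\lambda}$ lies in $H$ whenever $\Xi_1\ge0$ and $\cos\Theta_1\ge a$. So the left side contributes at least $\arccos(a)/(2\pi)$.

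On the right side, only the indices $\bm j=(n,0,\dots,0)$ occur, and $n$ has a Poisson law with mean $a^2p$. Let $\mathcal S$ be any admissible set, and let $K=\sup_{\bm k,\,\bm\xi\in\mathcal S}\psi_{\bm k}^2(\bm\xi)$. For $n\le p$, splitting $H$ along $\mathcal S$ gives
\[
\int_H\psi_{\bm j}^2f\le K\,\Prob(\bm\Xi\in H)+T(\mathcal S)\le Ke^{-2a^4p}+\frac1{20\sqrt p}.
\]
For $n>p$ the integral is at most $1$, and Chebyshev's inequality bounds the total weight of these $n$ by $1/((1-a^2)^2p)$. Therefore
\[
\frac{\arccos a}{2\pi}\le Ke^{-2a^4p}+\frac1{20\sqrt p}+\frac1{(1-a^2)^2p}.
\]
The last two terms tend to zero independently of $\mathcal S$, $d$ and $N$. Thus $\liminf\mu(\bm\Xi)^{1/p}\ge e^{2a^4}$, and we let $a\to1$. \qed

\medskip
\noindent{\bf Remark} ({\it Origin of the constant $e^2/2$}). The discrepancy comes from \cite[Lemma 6.1(1)]{HD}. Applying Stirling's formula to the exponent $\eta_k(\xi)$ defined there, at $\xi^2=(2+\epsilon)k+1$, gives the limit
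\[
\frac12-\frac{\log2}{2(2+\epsilon)}+\frac{\log(\sqrt\epsilon+\sqrt{2+\epsilon})}{2+\epsilon}-\frac12\sqrt{\frac{\epsilon}{2+\epsilon}} .
\]
That lemma retains only the first two terms. As $\epsilon\to0$, the third term cancels the second.

\subsection{Proof of Theorem~\ref{thm:ball}}
\label{subsec:ball}

The definition of $w$ gives
\begin{equation}
\label{eq:wpsi}
w^2(\bm\xi)\psi_{\bm k}^2(\bm\xi)=M(R)\prod_{i=1}^d\psi_{k_i}^2(\xi_i)e^{-\xi_i^2/2}.
\end{equation}
Taking $\bm k=\bm0$ and $\bm\xi=\bm0$ shows that $\mu(\bm Y)\ge M(R)$. For the upper bound it suffices to show that $\psi_n^2(\xi)e^{-\xi^2/2}\le e$. This is Cram\'er's classical inequality with a weaker constant, and it too follows from (\ref{eq:square}).

The case $n=0$ is clear. For $n\ge1$, let $Z=\xi-2\sqrt n\cos\Theta$, with $\Theta$ uniform on $[0,\pi]$. Cauchy's coefficient formula on the circle $|z|=\sqrt n$, together with (\ref{eq:square}) and (\ref{eq:stirling}), gives
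\[
|\psi_n(\xi)|e^{-\xi^2/4}\le\sqrt e\,n^{1/4}\,\E e^{-Z^2/4}.
\]
For $\theta,\theta'\in[0,\pi]$ we have $|\cos\theta-\cos\theta'|\ge2\sin^2((\theta-\theta')/2)\ge2(\theta-\theta')^2/\pi^2$. The event $Z^2\le4s$ confines $\cos\Theta$ to an interval of length $2\sqrt{s/n}$, so its probability is at most $(s/n)^{1/4}$. Hence
\[
\E e^{-Z^2/4}=\int_0^\infty e^{-s}\,\Prob(Z^2\le4s)\,ds\le\Gamma(5/4)\,n^{-1/4}\le n^{-1/4},
\]
as required. The remaining claims follow from Theorem~\ref{thm:std} and the equality $R_p^2/2=2p(1+\sqrt{L/p})^2$. \qed

\medskip
\noindent{\bf Remark} ({\it The constant in (\ref{eq:ballO}) cannot be uniform}). Let $d=\lceil p^{3/4}\rceil$ and $\bm\lambda=(p-d/32,0,\dots,0)$, with $p$ large. Consider the independent events
\[
\Xi_1\ge0,\qquad\cos\Theta_1\ge\sqrt{\lambda_1/p},\qquad\sum_{i\ge2}\Xi_i^2>d/2 .
\]
Their probabilities are $1/2$, at least $\pi^{-1}\sqrt{d/(32p)}$, and $1-o(1)$. When all three occur,
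\[
\|\bm\Xi+\bm A_{\bm\lambda}\|^2>4\lambda_1^2/p+d/2\ge4p+d/4 .
\]
Suppose that $R^2\le4p+d/4$. Integrating (\ref{eq:mix}) outside $\mathcal B_R$, and applying Chebyshev's inequality to the Poisson weights, gives $c\,p^{-1/8}\le T(\mathcal B_R)+p/(d/32)^2$ for an absolute $c>0$. The last term is $O(p^{-1/2})$, so $\mathcal B_R$ violates (\ref{eq:adm}). Every admissible ball therefore has
\[
\frac{\mu(\bm Y)}{(2p)^{d/2}/\Gamma(d/2+1)}\ge\Big(1+\frac d{16p}\Big)^{d/2}\longrightarrow\infty .
\]

\subsection{Proof of Theorem~\ref{thm:opt}}

A supremum is at least an average, so
\[
\mu(\bm Y)=\sup_{\mathcal S}\frac{fB^2}{g}\ge\int_{\mathcal S}\frac{fB^2}{g}\,g=\int_{\mathcal S}fB^2 .
\]
Equality holds when $fB^2/g$ is constant on $\mathcal S$. \qed

\section{Conclusions}

The Hermite coherence bounds of \cite{HD} follow from the generating function, by completing a square and averaging over a phase. For Gaussian sampling with $d=o(p)$ and polynomially many samples, the coherence is $e^{(2+o(1))p}$, which corrects the rate stated there. For uniform sampling on a ball, the stated bound holds in each fixed dimension, with the explicit radius $2\sqrt p+2\sqrt L$. Our lower bound concerns the coherence, and hence the guarantees built on it. It does not by itself bound from below the number of samples that a recovery method needs.

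\end{document}
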